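# The Madelung transform is Kähler: a proof at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khesin, Misiołek and Modin showed that the Madelung transform is a Kähler isomorphism from the cotangent bundle of the space of probability densities onto an open subset of the projective space of wave functions. We give a simpler proof. A change of reference measure reduces the whole statement to the constant wave function, where the differential is $(a,b)\mapsto(a+ib)/2$. The same reduction gives injectivity, openness of the image and smoothness of the inverse. The proof works on every compact connected manifold, for both smooth and Sobolev functions.

## 1. Introduction

Madelung's transform [9] sends a positive probability density $\rho$ and a phase $\theta$ to the wave function $\sqrt\rho\,e^{i\theta/2}$. Khesin, Misiołek and Modin announced in [1] that it identifies $T^*\mathrm{Dens}(M)$, with the Sasaki–Fisher–Rao metric and the canonical symplectic form, with an open subset of projective space carrying the Fubini–Study structure.

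**Known results.** Their proof appeared in [2], for functions of class $H^s$ with $\frac12\dim M<s\le\infty$. It differentiates the transform at a general point and establishes the symplectic and metric identities as two separate theorems. Its global step identifies the image with the space of all nowhere vanishing wave functions, which requires a topological hypothesis on $M$. Khesin and Modin [3] recently treated non-simply-connected manifolds using a momentum map. They also describe the components of the space of nowhere vanishing wave functions.

Several parts of the local calculation are older:

- Reginatto [6] used the Madelung variables as complex coordinates for a flat Kähler structure built from the Fisher metric.
- Von Renesse [7] proved a symplectic submersion property.
- Facchi et al. [4] expanded the Fubini–Study Hermitian tensor in polar variables.
- Molitor [5] proved the analogue for a finite sample space, where the transform is a covering map.

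Both [4] and [5] already treat the metric and the symplectic form together, by a calculation at a general point.

**What is new.** The theorem is known; the contribution is its proof. We let the reference measure vary, so that any given point of $T^*\mathrm{Dens}(M)$ can be taken as the origin. One identity, equation (4) below, then reduces every assertion of the theorem, including the global ones, to the constant function $1$. There is no tensor calculation at a general point, no global lifting of a phase, and no use of Moser's theorem or an inverse function theorem. The only topological fact used is that a continuous integer-valued function on a connected space is constant.

The ingredients are classical. A change of reference measure acts unitarily on wave functions; this is the basis of the half-density formalism, used for the momentum map in [8, 1, 2, 3]. Centring coordinates at each density is standard in information geometry [11, 5]. To my knowledge, these ideas have not previously been used to reduce this theorem to one point.

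## 2. Definitions and statement

Let $M$ be a compact connected $n$-manifold with a smooth positive probability measure $\mu$. Let $A$ be either $C^\infty(M,\mathbb C)$ with its Fréchet topology, or $H^s(M,\mathbb C)$ with $s>n/2$. Write $A_{\mathbb R}$ for its real-valued elements.

As in [2], we use the standard facts about products and compositions of such functions (cf. [10]). We need only the following, whose proof is recalled in the appendix.

> **(F)** The space $A$ embeds continuously in $C(M,\mathbb C)$, and multiplication and conjugation are continuous on $A$. Nowhere vanishing elements are invertible in $A$. The map $\exp:A\to A$ and the principal logarithm $\operatorname{Log}:\{f\in A:\operatorname{Re}f>0\}\to A$ are smooth.

In particular, $\sqrt\rho=\exp(\frac12\operatorname{Log}\rho)$ depends smoothly on $\rho>0$, and derivatives of smooth curves in $A$ may be computed pointwise.

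**The source.** Regard densities as measures, and set
$$
\mathrm{Dens}=\Big\{\varrho=\rho\mu:\ \rho\in A_{\mathbb R},\ \rho>0,\ \int\varrho=1\Big\},
\qquad
T^*\mathrm{Dens}=\mathrm{Dens}\times A_{\mathbb R}/\mathbb R .
$$
This is the regular cotangent bundle used in [1, 2]. A tangent vector at $(\varrho,[\theta])$ is uniquely of the form $(a\varrho,[b])$, where $a,b\in A_{\mathbb R}$ and $\int a\varrho=\int b\varrho=0$. We denote it by $(a,b)$. In the notation of [1, 2], $a=\dot\varrho/\varrho$ and $b=\dot\theta$.

The Sasaki–Fisher–Rao metric and the canonical symplectic form are
$$
G=\frac14\int(a_1a_2+b_1b_2)\,\varrho,
\qquad
\Omega=\int(b_1a_2-a_1b_2)\,\varrho. \tag{1}
$$
The associated almost complex structure is $J(a,b)=(-b,a)$, so that $G(\cdot,J\cdot)=\frac14\Omega$.

**The target.** Let $\mathbb P=(A\setminus\{0\})/\mathbb C^\times$, a complex manifold with the usual affine charts. Each $\nu\in\mathrm{Dens}$ gives an inner product $\langle f,g\rangle_\nu=\int f\bar g\,\nu$ on $A$, and hence a Fubini–Study Hermitian form on $\mathbb P$:
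$$
h^\nu_{[\psi]}(v,w)=
\frac{\langle v,w\rangle_\nu}{\|\psi\|_\nu^2}
-\frac{\langle v,\psi\rangle_\nu\langle\psi,w\rangle_\nu}{\|\psi\|_\nu^4}. \tag{2}
$$
Here $v,w$ are velocities at $\psi$ of curves in $A$. For a unit vector $\psi$, the chart $v\mapsto[\psi+v]$ on $\psi^\perp$ identifies $T_{[\psi]}\mathbb P$ with $\psi^\perp$, and $h^\nu_{[\psi]}$ with the restriction of $\langle\cdot,\cdot\rangle_\nu$.

The Fubini–Study metric and symplectic form of [1, 2] are $\operatorname{Re}h^\mu$ and $\operatorname{Im}h^\mu$.

**The map.** The Madelung transform with reference measure $\nu\in\mathrm{Dens}$ is
$$
\Phi_\nu:T^*\mathrm{Dens}\to\mathbb P,
\qquad
\Phi_\nu(\varrho,[\theta])=\big[\sqrt{\varrho/\nu}\;e^{i\theta/2}\big].
$$
It is well defined because adding a constant to $\theta$ multiplies the wave function by a scalar. It is smooth by (F). The transform of [1] is $\Phi=\Phi_\mu$.

**Theorem.** *The map $\Phi$ is a diffeomorphism of $T^*\mathrm{Dens}$ onto an open subset of $\mathbb P$, and*
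$$
\Phi^*h^\mu=G+\tfrac i4\,\Omega,
\qquad
d\Phi\circ J=i\,d\Phi. \tag{3}
$$
*Thus $J$ is integrable, and $\Phi$ is an isomorphism of the Kähler manifold $(T^*\mathrm{Dens},G,J,\frac14\Omega)$ onto this open subset with its Fubini–Study structure.*

The factor $\frac14$ is the normalization in [2, Theorem 2.4]. Connectedness, also assumed in [2], is necessary: otherwise one could add $4\pi$ to $\theta$ on a single component without changing the wave function.

## 3. Proof of the theorem

Call $\Phi_\nu$ *good at* $p$ if:

1. $p$ is the only preimage of $\Phi_\nu(p)$;
2. $\Phi_\nu$ has a smooth right inverse on an open neighbourhood of $\Phi_\nu(p)$ in $\mathbb P$;
3. $d_p\Phi_\nu$ is complex linear and pulls $h^\nu$ back to $G+\frac i4\Omega$.

It suffices to show that $\Phi_\mu$ is good at every point. Condition 1 then gives injectivity, condition 2 gives an open image and a smooth inverse, and condition 3 gives (3).

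**Step 1: every point is an origin.** Given $p=(\nu,[\theta_0])$, put
$$
\psi=\sqrt{\nu/\mu}\;e^{i\theta_0/2},
\qquad
\tau(\varrho,[\theta])=(\varrho,[\theta+\theta_0]),
\qquad
m[f]=[\psi f].
$$
Since $\sqrt{\varrho/\mu}=\sqrt{\nu/\mu}\,\sqrt{\varrho/\nu}$, we have
$$
\boxed{\ \Phi_\mu\circ\tau=m\circ\Phi_\nu\ } \tag{4}
$$
The translation $\tau$ preserves $G$, $\Omega$ and $J$, whose formulas do not involve $\theta$. Multiplication by $\psi$ is a linear homeomorphism of $A$. It is unitary from $\langle\cdot,\cdot\rangle_\nu$ to $\langle\cdot,\cdot\rangle_\mu$, because $|\psi|^2\mu=\nu$. Hence $m$ is a biholomorphism of $\mathbb P$ with $m^*h^\mu=h^\nu$.

By (4), it therefore suffices to show that $\Phi_\nu$ is good at the origin $o=\tau^{-1}(p)=(\nu,[0])$.

**Step 2: the origin.** Here $\Phi_\nu(o)=[1]$. We check the three conditions.

1. Suppose that $\sqrt{\varrho/\nu}\,e^{i\theta/2}$ is constant. Its modulus is constant, so the probability measures $\varrho$ and $\nu$ agree. The continuous function $\theta$ takes values in one coset of $4\pi\mathbb Z$, so it is constant.

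2. In the affine chart $\{f:\int f\,\nu=1\}$, the condition $\operatorname{Re}f>0$ defines an open neighbourhood of $[1]$. On it, a smooth right inverse is
$$
[f]\longmapsto\Big(\frac{|f|^2\,\nu}{\|f\|_\nu^2},\ [\,2\operatorname{Im}\operatorname{Log}f\,]\Big).
$$

3. The line $((1+ta)\nu,[tb])$ has velocity $(a,b)$ at $o$. Its image is represented by
$$
\sqrt{1+ta}\;e^{itb/2}=1+t\,\frac{a+ib}{2}+O(t^2).
$$
As $a$ and $b$ have $\nu$-mean zero, the first-order term lies in $1^\perp$. Thus
$$
d_o\Phi_\nu(a,b)=\frac{a+ib}{2}. \tag{5}
$$
This map carries $J$ to multiplication by $i$. By (1), it pulls $\langle\cdot,\cdot\rangle_\nu$ back to
$$
\frac14\int(a_1+ib_1)(a_2-ib_2)\,\nu=G+\tfrac i4\,\Omega. \qquad\blacksquare
$$

## 4. Which open subset?

The proof did not need a description of the image. We now deduce one, which recovers the formulations in terms of nowhere vanishing wave functions, including the extension to non-simply-connected manifolds in [3].

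Let $\mathbb P^\times\subset\mathbb P$ consist of the classes of nowhere vanishing functions. It is a group under pointwise multiplication.

**Corollary.**

(a) *The image $U$ of $\Phi$ is the connected component of $[1]$ in $\mathbb P^\times$. Every component of $\mathbb P^\times$ is Kähler isomorphic to $T^*\mathrm{Dens}$.*

(b) *One has $U=\mathbb P^\times$ if and only if $H^1(M;\mathbb Z)=0$.*

*Proof.* (a) We have $U=\{[e^w]:w\in A\}$, because
$$
\sqrt\rho\,e^{i\theta/2}=e^{(\operatorname{Log}\rho+i\theta)/2},
\qquad
[e^w]=\Phi\Big(\frac{|e^w|^2\mu}{\|e^w\|_\mu^2},\,[2\operatorname{Im}w]\Big).
$$
So $U$ is a subgroup of $\mathbb P^\times$. It is open by the theorem, and connected because $T^*\mathrm{Dens}$ is convex. Its cosets are therefore the components of $\mathbb P^\times$.

For nowhere vanishing $f$, the class of $|f|$ lies in $U$. Hence $[f]U=[u]U$ with $u=f/|f|$. Multiplication by $u$ is unitary, so it is a Kähler isomorphism from $U$ onto this component.

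(b) Suppose that $H^1(M;\mathbb Z)=\operatorname{Hom}(\pi_1M,\mathbb Z)$ vanishes. By the lifting criterion for the covering $\exp:\mathbb C\to\mathbb C^\times$, each nowhere vanishing $f\in A$ has a continuous logarithm $w$. Choose a smooth $w_0$ with $\sup|w-w_0|<1$. Then $\operatorname{Re}(fe^{-w_0})>0$, and
$$
w=w_0+\operatorname{Log}(fe^{-w_0})\in A .
$$
Thus $[f]\in U$.

Conversely, a nonzero class in $H^1(M;\mathbb Z)$ is represented by a smooth map $u:M\to S^1$ with nonzero winding number along some loop. Such a map has no continuous logarithm, so $[u]\notin U$. $\blacksquare$

For example, when $M=S^1$ the class $[e^{ix}]$ is not in the image. The statements in [1, 2] that name all of $\mathbb P^\times$ as the image therefore need the hypothesis in (b). Their main theorem, which asserts only that the image is an open subset, holds for every compact connected $M$.

## 5. Comparison with the earlier proofs

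The tensor calculations in [2] are individually short. The simplification here is that a single reduction serves for all of them and for the global statement too.

| Assertion | Proof in [2] | Proof here, after (4) |
|---|---|---|
| Symplectic | Pullback calculation at a general point | Formula (5) |
| Isometric | A second pullback calculation | Formula (5) |
| Holomorphic | Consequence of the preceding two | Formula (5) |
| Injective | Uniqueness of the polar form of a general wave function | Only the constant function is considered |
| Open image | Surjectivity onto $\mathbb P^\times$, which needs global logarithms and $H^1(M;\mathbb Z)=0$ | Principal logarithm near $1$, for every $M$ |
| Smooth inverse | Left implicit | The same logarithm formula |

The treatment of general $M$ in [3] uses periods of closed one-forms, Moser's theorem, and the momentum map and coadjoint orbits of $\mathrm{Diff}(M)\ltimes C^\infty(M,S^1)$. That framework also yields results on prequantization and on wave functions with zeros, which we do not address. For the Kähler theorem it can be avoided: where [3] moves one density to another by a diffeomorphism, we change the reference measure, which requires only multiplication by a function.

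## Appendix: the standard facts (F)

Let $n/2<s<\infty$. By the Sobolev embedding and product theorems, $A=H^s(M,\mathbb C)$ is, in an equivalent norm, a commutative Banach algebra continuously embedded in $C(M,\mathbb C)$. Conjugation is continuous, and smooth functions are dense.

Let $\chi$ be a character of $A$. The smooth functions in $\ker\chi$ have a common zero $x$. Otherwise compactness would give finitely many of them with $\sum_j\bar g_jg_j>0$, and this sum would be an invertible element of $\ker\chi$. Applying this to $g-\chi(g)$ shows that $\chi(g)=g(x)$ for smooth $g$, and by density for all $g\in A$. A nowhere vanishing element is therefore annihilated by no character, so it is invertible.

The exponential is given by a convergent power series in $A$. If $\operatorname{Re}f>0$, then
$$
\operatorname{Log}f=\int_0^1(f-1)\big(1+t(f-1)\big)^{-1}dt\in A,
$$
and for small $g\in A$,
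$$
\operatorname{Log}(f+g)=\operatorname{Log}f-\sum_{k\ge1}\frac{(-g/f)^k}{k}.
$$
Thus both maps are smooth. Since these statements hold for every finite $s>n/2$, they also hold for $C^\infty=\bigcap_sH^s$ with its Fréchet topology.

## References

[1] B. Khesin, G. Misiołek and K. Modin, *Geometric hydrodynamics via Madelung transform*, Proc. Natl. Acad. Sci. USA 115 (2018), 6165–6170. arXiv:1711.00321.

[2] B. Khesin, G. Misiołek and K. Modin, *Geometry of the Madelung transform*, Arch. Ration. Mech. Anal. 234 (2019), 549–573. arXiv:1807.07172.

[3] B. Khesin and K. Modin, *Madelung hydrodynamics and Poisson geometry of wave functions*, arXiv:2607.01024 (2026).

[4] P. Facchi, R. Kulkarni, V. I. Man'ko, G. Marmo, E. C. G. Sudarshan and F. Ventriglia, *Classical and quantum Fisher information in the geometrical formulation of quantum mechanics*, Phys. Lett. A 374 (2010), 4801–4803. arXiv:1009.5219.

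[5] M. Molitor, *Remarks on the statistical origin of the geometrical formulation of quantum mechanics*, Int. J. Geom. Methods Mod. Phys. 9 (2012). arXiv:1202.1087.

[6] M. Reginatto, *Hydrodynamical formulation of quantum mechanics, Kähler structure, and Fisher information*, arXiv:quant-ph/9909065 (1999).

[7] M.-K. von Renesse, *An optimal transport view of Schrödinger's equation*, Canad. Math. Bull. 55 (2012), 858–869.

[8] D. Fusca, *The Madelung transform as a momentum map*, J. Geom. Mech. 9 (2017), 157–165. arXiv:1512.04611.

[9] E. Madelung, *Quantentheorie in hydrodynamischer Form*, Z. Phys. 40 (1927), 322–326.

[10] R. S. Palais, *Foundations of Global Non-linear Analysis*, Benjamin, New York, 1968.

[11] G. Pistone and C. Sempi, *An infinite-dimensional geometric structure on the space of all the probability measures equivalent to a given one*, Ann. Statist. 23 (1995), 1543–1561.
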